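\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\sumh}{\sideset{}{^h}\sum}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\Rep}{\operatorname{Re}}
\newcommand{\Imp}{\operatorname{Im}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[One-level density of a large orthogonal family]{A short proof of the one-level density theorem for a large orthogonal family of automorphic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming GRH, Baluyot, Chandee and Li evaluated the one-level density of zeros for holomorphic newforms averaged over all levels $q\asymp Q$, for test functions whose Fourier transform is supported in $(-4,4)$. We give a shorter proof of their theorem. We keep their switch to the complementary level, and reduce the problem by partial summation to one estimate for Kloosterman sums over primes. In that estimate holomorphic forms, Maass forms and Eisenstein series are treated together.
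\end{abstract}

\maketitle

\section{Introduction}

Katz and Sarnak \cite{KS} conjectured that every natural family of $L$-functions has a symmetry type, which determines how its zeros are distributed near the central point. The basic test of this conjecture is the one-level density, and the strength of a result is measured by the support allowed for the Fourier transform of the test function.

For holomorphic newforms of fixed weight and large square-free level, Iwaniec, Luo and Sarnak \cite{ILS} reached the support $(-2,2)$ under the Generalized Riemann Hypothesis (GRH). Barrett et al.\ \cite{BBDDM} did the same for general level. Baluyot, Chandee and Li \cite{BCL} then doubled the support by averaging over the level. The purpose of this note is to simplify the proof of that theorem.

Fix an even integer $k\ge4$. (There are no forms of odd weight, so this covers all $k\ge 3$.) Let $\cH_k(q)$ be the set of normalized newforms of weight $k$ for $\Gamma_0(q)$ with trivial nebentypus. For a newform $f$ write
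\[
L(s,f)=\sum_{n\ge1}\frac{\lambda_f(n)}{n^s}=\prod_p\Big(1-\frac{\alpha_f(p)}{p^s}\Big)^{-1}\Big(1-\frac{\beta_f(p)}{p^s}\Big)^{-1},
\]
and let $\frac12+i\gamma_f$ run over the nontrivial zeros, with multiplicity. Harmonic sums are defined by
\[
\sumh_{f}x_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\sum_f\frac{x_f}{\|f\|^2},\qquad
\|f\|^2=\int_{\Gamma_0(q)\backslash\mathbb H}|f(z)|^2y^{k-2}\,dx\,dy .
\]
We put $e(x)=e^{2\pi ix}$ and $\widehat\Phi(t)=\int_{\mathbb R}\Phi(x)e(-xt)\,dx$. Fix $\Psi\in C_c^\infty(0,\infty)$ with $\widehat\Psi(0)\ne0$, and set
\begin{gather*}
N(Q)=\sum_q\Psi\Big(\frac qQ\Big)\sumh_{f\in\cH_k(q)}1,\\
\mathscr{OL}(Q)=\frac1{N(Q)}\sum_q\Psi\Big(\frac qQ\Big)\sumh_{f\in\cH_k(q)}\ \sum_{\gamma_f}\Phi\Big(\frac{\gamma_f}{2\pi}\log q\Big).
\end{gather*}
As in \cite{BCL}, GRH is used for Dirichlet $L$-functions, for the $L$-functions of holomorphic and Maass newforms, and for the symmetric squares of the forms in $\cH_k(q)$.

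\begin{thm}[Baluyot, Chandee and Li]\label{thm:main}
Assume GRH. If $\Phi$ is an even Schwartz function and $\widehat\Phi$ has compact support in $(-4,4)$, then as $Q\to\infty$,
\[
\mathscr{OL}(Q)=\int_{-\infty}^\infty\Phi(x)\,dx+\frac{\Phi(0)}2+O\Big(\frac{\log\log Q}{\log Q}\Big).
\]
\end{thm}

The method of \cite{BCL} has been extended to centered moments by Cheek et al.\ \cite{CGJMT} and by Chandee, Lee and Li \cite{CLL}. The latter paper adds a finer analysis of the continuous spectrum. Chandee, Li and Milinovich \cite{CLM} separate the even and odd forms of square-free level, and follow the steps of \cite{BCL} for the sum without the root number.

Two ideas in our proof are taken from \cite{BCL}. One is the switch to the complementary level, which is traced in \cite{CLL} to Deshouillers and Iwaniec \cite[\S8]{DI}. The other is a contour shift in the spectral parameter of the Eisenstein series. Our contribution is a way of carrying out these two steps that needs much less computation. Apart from textbook facts, we quote the formulas of Petersson (also for newforms) and Kuznetsov, a one-term case of the spectral large sieve, and the bounds of Deligne and Selberg.

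The explicit formula reduces Theorem~\ref{thm:main} to the following estimate, as we show in \S\ref{sec:thm}.

\begin{prop}\label{prop:main}
Assume GRH. Let $0<\eta<1$, and suppose that $\widehat\Phi$ is supported in $[-4+\eta,4-\eta]$. Then
\[
\Sigma:=\sum_q\frac{\Psi(q/Q)}{\log q}\sumh_{f\in\cH_k(q)}\ \sum_{p\nmid q}\frac{\lambda_f(p)\log p}{\sqrt p}\,\widehat\Phi\Big(\frac{\log p}{\log q}\Big)\ll Q^{1-\eta/50}.
\]
\end{prop}

\subsection{Outline of the proof}
If oldforms are ignored, Petersson's formula turns $\Sigma$ into a smoothed version of
\[
\sum_{c\ge1}\ \sum_{p\le P}\frac{\log p}{\sqrt p}\sum_{q\asymp Q}\frac{S(1,p;cq)}{cq}J_{k-1}\Big(\frac{4\pi\sqrt p}{cq}\Big),\qquad P\asymp Q^{4-\eta}.
\]
Following \cite{BCL}, we apply Kuznetsov's formula of level $c$ to the sum over $q$, and GRH to the sum over $p$. We make three changes.

First, we do not separate variables. The dependence of the test function on $p$ is removed by partial summation, which replaces a dyadic partition, a double Fourier inversion and a Mellin inversion. The test function then remains $J_{k-1}$ times a non-oscillating weight. For such a function, Bessel's differential equation gives a single bound for all the transforms that occur (Lemma~\ref{lem:transform}). It covers holomorphic forms and real, exceptional and shifted spectral parameters, and it uses no asymptotic expansion.

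Second, we delete the primes dividing the new level before applying Kuznetsov's formula. At that stage the trivial bound for Kloosterman sums is enough. Afterwards any Hecke eigenbasis will do, so we need neither the explicit basis of Blomer and Mili\'cevi\'c \cite{BM} nor bounds for individual Fourier coefficients.

Third, we use Hecke eigenfunctions in the continuous spectrum as well. The error term in the prime number theorem is then summed over the whole spectrum in one step. Only its main term needs a further calculation, and that involves nothing beyond Ramanujan sums. This removes the formulas of Kiral and Young \cite{KY}, and with them the Gauss sums and the lower bounds for $L(1+2it,\chi)$.

Standard material is collected in \S\ref{sec:prelim}, and the spectral tools in \S\ref{sec:kuz}. In \S\ref{sec:pet} we reduce Proposition~\ref{prop:main} to a bound for full spaces of cusp forms. In \S\ref{sec:switch} we switch levels, and in \S\ref{sec:kloos} we prove the resulting estimate for Kloosterman sums.

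\section{Notation and Preliminary Results}\label{sec:prelim}

The letter $p$ is reserved for primes, $\tau$ is the divisor function, and $\epsilon>0$ is arbitrarily small and need not be the same at each occurrence. We take $Q$ large and fix $A>1$ such that $\Psi$ is supported in $[1/A,A]$. Implied constants may depend on $k,\Phi,\Psi,A,\eta$ and $\epsilon$.

For integers $n\ge0$ and $\xi>0$ we have $|J_n(\xi)|\le1$ and $|J_n'(\xi)|\le1$. Since $k\ge4$, these bounds and the power series give
\begin{equation}\label{eq:J}
J_{k-1}(\xi)\ll\min(1,\xi^3),\qquad \xi J_{k-1}'(\xi)\ll(1+\xi)\min(1,\xi^3).
\end{equation}

\subsection{Approximate orthogonality}
Let $f(z)=\sum_n a_f(n)n^{(k-1)/2}e(nz)$ run over an orthogonal basis of all cusp forms of weight $k$ for $\Gamma_0(d)$. Petersson's formula \cite[Proposition 14.5]{IK} states that
\begin{equation}\label{eq:pet}
\begin{split}
\Delta_d(m,n)&:=\sumh_f\overline{a_f(m)}a_f(n)\\
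&=\mathbf 1_{m=n}+2\pi i^{-k}\sum_{c\ge1}\frac{S(m,n;cd)}{cd}J_{k-1}\Big(\frac{4\pi\sqrt{mn}}{cd}\Big).
\end{split}
\end{equation}
By \eqref{eq:J} and the trivial bound for the Kloosterman sum,
\begin{equation}\label{eq:triv}
\frac{S(m,n;cd)}{cd}J_{k-1}\Big(\frac{4\pi\sqrt{mn}}{cd}\Big)\ll\Big(\frac{\sqrt{mn}}{cd}\Big)^3 .
\end{equation}
Choosing a Hecke eigenbasis, we also have for $(mn,d)=1$ that
\begin{equation}\label{eq:pos}
\Delta_d(m,n)=\sum_f w_d(f)\lambda_f(m)\lambda_f(n),\qquad w_d(f)\ge0,\quad \sum_fw_d(f)=\Delta_d(1,1)\ll1,
\end{equation}
where $f$ now runs over the newforms of weight $k$ and level dividing $d$.

The next lemma is Petersson's formula for newforms. It is due to Ng \cite[Theorem 3.3.1]{Ng} (see \cite{BCL} for the correction of some misprints), and published treatments are in \cite{BBDDM} and \cite{Pe}.

\begin{lem}\label{lem:new}
If $(n,q)=1$, then
\[
\sumh_{f\in\cH_k(q)}\lambda_f(n)=\sum_{Ld=q}\frac{\mu(L)}L\sum_{a\mid L^\infty}\frac{\omega_{L,a}(d)}{a}\Delta_d(a^2,n),
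\]
where
\[
\omega_{L,a}(d)=\mathbf 1_{(a,d)=1}\prod_{p\mid L,\ p\,\|\,d}\Big(1-\frac1{p^2}\Big)^{-1}.
\]
\end{lem}

The sums over $a$ will be controlled by
\begin{equation}\label{eq:asum}
\sum_{a\mid L^\infty}\frac{\tau(a^2)}{\sqrt a}=\prod_{p\mid L}\big(1+O(p^{-1/2})\big)\ll L^\epsilon .
\end{equation}

\begin{lem}\label{lem:NQ}
There is a constant $c_0>0$ such that $N(Q)\sim c_0\widehat\Psi(0)Q$.
\end{lem}

\begin{proof}
For $(a,d)=1$, it follows from \eqref{eq:pet}--\eqref{eq:pos} and Deligne's bound that
\[
\Delta_d(a^2,1)-\mathbf 1_{a=1}\ll\min\big(\tau(a^2),(a/d)^3\big)\ll\tau(a^2)(a/d)^{1/2}.
\]
Hence Lemma~\ref{lem:new} and \eqref{eq:asum} give
\[
\sumh_{f\in\cH_k(q)}1=h(q)+O(q^{-1/2+\epsilon}),\qquad h(q)=\sum_{Ld=q}\frac{\mu(L)}{L}\omega_{L,1}(d).
\]
The function $h$ is multiplicative, with $h(p^2)=1-p/(p^2-1)$ and $h(p^j)=1-1/p$ for all other $j\ge1$. In particular $h>0$ and $\sum_n|(h*\mu)(n)|/n<\infty$. So $h$ has the mean value $c_0=\prod_p(1-1/p)\sum_{j\ge0}h(p^j)p^{-j}>0$, and the lemma follows by partial summation.
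\end{proof}

\subsection{The explicit formula and sums over primes}
Both lemmas in this subsection are standard; for the first, compare \cite[\S4]{ILS}.

\begin{lem}\label{lem:explicit}
Assume GRH. For large $q$ and $f\in\cH_k(q)$,
\[
\sum_{\gamma_f}\Phi\Big(\frac{\gamma_f}{2\pi}\log q\Big)=\widehat\Phi(0)+\frac{\Phi(0)}2-\frac2{\log q}\sum_{p\nmid q}\frac{\lambda_f(p)\log p}{\sqrt p}\widehat\Phi\Big(\frac{\log p}{\log q}\Big)+O\Big(\frac{\log\log q}{\log q}\Big).
\]
\end{lem}

\begin{proof}
By the explicit formula \cite[Theorem 5.12]{IK}, the left side is
\[
\widehat\Phi(0)-\frac2{\log q}\sum_p\sum_{j\ge1}\frac{(\alpha_f(p)^j+\beta_f(p)^j)\log p}{p^{j/2}}\widehat\Phi\Big(\frac{j\log p}{\log q}\Big)+O\Big(\frac1{\log q}\Big).
\]
In the double sum, the terms with $j\ge3$ give $O(1)$. The primes $p\mid q$ give $O(\log\log q)$, since their local parameters have modulus at most $p^{-1/2}$.

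For $p\nmid q$ we have $\alpha_f(p)^2+\beta_f(p)^2=\lambda_f(p^2)-1$. GRH for the symmetric square gives $\sum_{p\le y,\,p\nmid q}\lambda_f(p^2)\log p\ll y^{1/2}\log^2(qy)$ \cite[Theorem 5.15]{IK}. We use this for $y>\log^6q$ and Deligne's bound for smaller primes, and find that the terms $\lambda_f(p^2)$ add $O(\log\log q)$ to the double sum. By Mertens' theorem the terms $-1$ contribute $\int_0^\infty\widehat\Phi=\Phi(0)/2$ to the formula, within the stated error.
\end{proof}

For a newform $f$ with trivial nebentypus, define $\nu_f$ so that $f$ has weight $\nu_f+1$ if it is holomorphic, and Laplace eigenvalue $(1-\nu_f^2)/4$ if it is a Maass form.

\begin{lem}\label{lem:pnt}
Assume GRH. Let $x\ge2$ and $t\in\mathbb R$. If $\chi$ is a Dirichlet character whose modulus divides $N$, and $f$ is a newform as above whose level divides $N$, then
\begin{align*}
\sum_{p\le x,\ p\nmid N}\chi(p)p^{it}\log p&=\mathbf 1_{\chi\ \mathrm{principal}}\,\frac{x^{1+it}}{1+it}+O\big(x^{1/2}(xN(1+|t|))^\epsilon\big),\\
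\sum_{p\le x,\ p\nmid N}\lambda_f(p)\log p&\ll x^{1/2}\big(xN(1+|\nu_f|)\big)^\epsilon .
\end{align*}
\end{lem}

\begin{proof}
In the first case let $L(s)$ be the $L$-function of the primitive character inducing $\chi$, and put $R=N$. In the second let $L(s)=L(s,f)$ and $R=N(1+|\nu_f|)$. Write $-L'/L(s)=\sum b(n)n^{-s}$, and let $\delta\in\{0,1\}$ be the order of the pole of $L$ at $1$. Under GRH, the expansion over zeros \cite[Proposition 5.7]{IK} gives
\[
-\frac{L'}{L}(s)=\frac{\delta}{s-1}+O\big(\log(R(|s|+2))\big)\qquad(\tfrac12+\epsilon\le\Rep s\le2).
\]
Perron's formula on the line $\Rep s=2$, truncated at a height $\asymp x^3$, and a shift to $\Rep s=\frac12+\epsilon$ therefore give
\begin{equation}\label{eq:perron}
\sum_{n\le x}b(n)n^{it}=\delta\,\frac{x^{1+it}}{1+it}+O\big(x^{1/2}(xR(1+|t|))^\epsilon\big).
\end{equation}
The first claim follows.

For the second claim we use only the trivial bound $|\alpha_f(p)|,|\beta_f(p)|\le\sqrt p$. It shows that the primes dividing $N$ contribute $O(\sqrt x\log N)$, and that for $j\ge2$ and $p^j\le x$,
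\[
|\alpha_f(p)^j+\beta_f(p)^j|\le\big(|\alpha_f(p)|^2+|\beta_f(p)|^2\big)p^{j/2-1}\le\big(|\lambda_f(p)|^2+2\big)\frac{\sqrt x}p .
\]
Take the mean square of \eqref{eq:perron} over $0\le t\le U$, with $U$ a large constant multiple of $x$. The mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK} gives $\sum_{p\le x}|\lambda_f(p)|^2\ll x(xR)^\epsilon$. So the higher prime powers contribute $O(x^{1/2}(xR)^\epsilon)$ to \eqref{eq:perron}, and we take $t=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:thm}
The harmonic mass of $\cH_k(q)$ is at most $\Delta_q(1,1)\ll1$, and $|N(Q)|\gg Q$ by Lemma~\ref{lem:NQ}. Averaging Lemma~\ref{lem:explicit} therefore gives
\[
\mathscr{OL}(Q)=\widehat\Phi(0)+\frac{\Phi(0)}2-\frac{2\Sigma}{N(Q)}+O\Big(\frac{\log\log Q}{\log Q}\Big),
\]
and the theorem follows from Proposition~\ref{prop:main}. \qed

\section{Kuznetsov's formula}\label{sec:kuz}

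Fix a level $N\ge1$. To each point $u$ of the spectrum of $\Gamma_0(N)$ we attach coefficients $\rho_u(n)$, a parameter $\nu_u$ and a kernel $B_u$. Put
\begin{equation}\label{eq:kernel}
\cB_t(\xi)=\frac{\pi i}{2\sinh\pi t}\big(J_{2it}(\xi)-J_{-2it}(\xi)\big)=2\int_0^\infty\cos(\xi\cosh y)\cos(2ty)\,dy .
\end{equation}
This function is holomorphic in $t$ for $|\Imp t|<\frac12$, where the second equality holds \cite[\S6.21]{Wa}.

\subsubsection*{Cusp forms}
Choose orthonormal bases of the holomorphic cusp forms of each even weight $\ell\ge2$, and of the Maass cusp forms, consisting of eigenfunctions of the Hecke operators $T_p$ with $p\nmid N$. For a holomorphic basis element write
\[
u(z)=\frac{(4\pi)^{\ell/2}}{2\sqrt{\Gamma(\ell)}}\sum_{n\ge1}\rho_u(n)n^{\frac{\ell-1}2}e(nz),\qquad \nu_u=\ell-1,\qquad B_u=i^\ell J_{\ell-1}.
\]
For a Maass form with Laplace eigenvalue $\frac14+t^2$ write
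\[
u(z)=\sqrt{y\cosh\pi t}\,\sum_{n\ne0}\rho_u(n)K_{it}(2\pi|n|y)e(nx),\qquad\nu_u=2it,\qquad B_u=\cB_t .
\]
Selberg's bound gives $|\Imp t|\le\frac14$. In both cases
\begin{equation}\label{eq:hecke}
\rho_u(p)=\lambda_u(p)\rho_u(1)\qquad(p\nmid N).
\end{equation}
By Atkin--Lehner theory, the $\lambda_u(p)$ are the eigenvalues of a newform $f$ of level dividing $N$ with $\nu_f=\nu_u$.

\subsubsection*{Eisenstein series}
The $\Gamma_0(N)$-class of a reduced fraction $-d/c$ is determined by $v=(c,N)$ and by the residue of $dc/v$ modulo $g=(v,N/v)$. This matches the cusps with the pairs consisting of a divisor $v$ of $N$ and a unit modulo $g$. The width of such a cusp $\mathfrak a$ is $N/(vg)$ (see \cite[\S2]{DI}). Thus
\[
E_{\mathfrak a}(z,s)=\Big(\frac{vg}N\Big)^s\sum_{-d/c\,\sim\,\mathfrak a}\frac{y^s}{|cz+d|^{2s}} .
\]
For $n\ge1$ and $s=\frac12+it$, its $n$th Fourier coefficient is $2\pi^s\Gamma(s)^{-1}\rho_{\mathfrak a,t}(n)\sqrt yK_{it}(2\pi ny)$, where, in the sense of analytic continuation,
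\[
\rho_{\mathfrak a,t}(n)=n^{it}\Big(\frac{vg}N\Big)^{s}\sum_{c\ge1}\frac1{c^{2s}}\sumstar_{\substack{d\bmod c\\ -d/c\,\sim\,\mathfrak a}}e\Big(\frac{nd}c\Big).
\]

We pass from cusps to characters, in the spirit of Huxley \cite{Hu} and Young \cite{Yo}. For $v\mid N$ and $\chi$ modulo $g$, let $Z_{v,\chi}(n,s)$ be the continuation of
\[
\sum_{\substack{c\ge1\\(c,N)=v}}\frac{\chi(c/v)}{c^s}\sumstar_{d\bmod c}\chi(d)e\Big(\frac{nd}c\Big)\qquad(\Rep s>2).
\]
For $u=(v,\chi,t)$ with $t$ real, put $\nu_u=2it$, $B_u=\cB_t$ and
\[
\rho_u(n)=\frac{n^{it}}{\sqrt{\varphi(g)}}\Big(\frac{vg}N\Big)^{\frac12+it}Z_{v,\chi}(n,1+2it).
\]
By the orthogonality of characters,
\begin{equation}\label{eq:unitary}
\sum_{\mathfrak a}\overline{\rho_{\mathfrak a,t}(m)}\rho_{\mathfrak a,t}(n)=\sum_{v\mid N}\ \sum_{\chi\bmod g}\overline{\rho_{(v,\chi,t)}(m)}\rho_{(v,\chi,t)}(n).
\end{equation}
We write $\chi_0$ for the principal character modulo $g$.

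\begin{lem}\label{lem:eis}
\textup{(a)} The relation \eqref{eq:hecke} holds for $u=(v,\chi,t)$, with $\lambda_u(p)=\overline\chi(p)p^{it}+\chi(p)p^{-it}$.

\textup{(b)} Assume the Riemann Hypothesis. For $m\ge1$, the function
\[
G(t)=\sum_{v\mid N}\overline{\rho_{(v,\chi_0,t)}(m)}\rho_{(v,\chi_0,t)}(1)
\]
extends holomorphically to $|\Imp t|<\frac14$, and $G(t)\ll m^2N^{-1+\epsilon}(1+|t|)^\epsilon$ for $|\Imp t|\le\frac14-\epsilon$.
\end{lem}

\begin{proof}
Let $r_c(n)=\sum_{a\mid(c,n)}a\mu(c/a)$ be the Ramanujan sum.

(a) Write $c=p^jc'$ with $p\nmid c'$, so that $(c',N)=v$. By the Chinese remainder theorem, the term $c$ of $Z_{v,\chi}(n,s)$ equals the term $c'$ multiplied by $r_{p^j}(n)z^j$, where $z=\chi(p)^2p^{-s}$. Changing $n$ from $1$ to $p$ multiplies the term $c'$ by $\overline\chi(p)$. Also
\[
\sum_{j\ge0}r_{p^j}(1)z^j=1-z,\qquad\sum_{j\ge0}r_{p^j}(p)z^j=(1-z)(1+pz).
\]
Hence $Z_{v,\chi}(p,s)=\overline\chi(p)(1+pz)Z_{v,\chi}(1,s)$, which gives (a).

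(b) For real $t$ we have
\[
G(t)=\frac{m^{-it}}N\sum_{v\mid N}\frac{vg}{\varphi(g)}Z_{v,\chi_0}(m,1-2it)Z_{v,\chi_0}(1,1+2it),
\]
and $Z_{v,\chi_0}(m,s)=\sum_{(c,N)=v}r_c(m)c^{-s}$. Insert the formula for $r_c(m)$, and factor the square-free number $c/a$ into a divisor $b$ of $N$ and a part coprime to $N$. This gives
\[
Z_{v,\chi_0}(m,s)=\frac1{\zeta(s)}\prod_{p\mid N}(1-p^{-s})^{-1}\sum_{\substack{a\mid m,\ b\mid N\\(ab,N)=v}}\frac{a\mu(b)}{(ab)^s}.
\]
Under the Riemann Hypothesis this is holomorphic for $\Rep s>\frac12$, and $1/\zeta(s)\ll|s|^\epsilon$ for $\Rep s\ge\frac12+\epsilon$ \cite[Theorem 14.2]{Ti}. Since $ab\ge v$, we obtain $Z_{v,\chi_0}(m,s)\ll m\,v^{-\Rep s}(mN|s|)^\epsilon$ in that region. The two factors $Z_{v,\chi_0}$ in $G(t)$ thus supply $v^{-2}$. As $vg/\varphi(g)\le v^2$ and $|m^{-it}|\le m^{1/4}$, this proves (b).
\end{proof}

\subsubsection*{Kuznetsov's formula}
Let $\int_{(N)}du$ denote the sum over the cusp forms chosen above, plus $\frac1\pi\sum_{v,\chi}\int_{\mathbb R}dt$. For $\phi\in C_c^\infty(0,\infty)$ put
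\[
\cK_N(m,n;\phi)=\sum_{\substack{c\ge1\\ N\mid c}}\frac{S(m,n;c)}c\,\phi\Big(\frac{4\pi\sqrt{mn}}c\Big),\qquad
\widetilde\phi(u)=\int_0^\infty B_u(\xi)\phi(\xi)\frac{d\xi}\xi .
\]
In view of \eqref{eq:unitary}, the first statement below is \cite[Theorem 16.5]{IK}. The second is a weak form of \cite[Theorem 2]{DI} for a sequence with one nonzero term.

\begin{lem}\label{lem:kuz}
For $m,n,N\ge1$ and $T\ge1$ we have
\begin{gather}
\cK_N(m,n;\phi)=\int_{(N)}\overline{\rho_u(m)}\rho_u(n)\widetilde\phi(u)\,du,\label{eq:kuz}\\
\int_{(N)}\mathbf 1_{|\nu_u|\le T}\,|\rho_u(m)|^2\,du\ll m^2T^2.\label{eq:mean}
\end{gather}
\end{lem}

Let $\vartheta=\xi\frac d{d\xi}$. By a \emph{weight of scale $X>0$} we mean a smooth function $W$ supported in $[X/A,AX]$ with $\vartheta^jW\ll1$ for $0\le j\le4$. Our estimates depend on $W$ only through these implied constants.

\begin{lem}\label{lem:transform}
Let $\phi=J_{k-1}W$, where $W$ is a weight of scale $X$, and let $T=\sqrt{1+X}$. Suppose that either $B=J_\nu$ with $\nu$ a positive integer, or $B=\cB_t$ and $\nu=2it$ with $t\in\mathbb C$, $|\Imp t|\le\frac14$. Then
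\[
\int_0^\infty B(\xi)\phi(\xi)\frac{d\xi}\xi\ll\min(1,X^2)\Big(1+\frac{|\nu|}T\Big)^{-3}.
\]
\end{lem}

\begin{proof}
We first check that $B(\xi)\ll1+(1+|\nu|)/\xi$. This is clear for $J_\nu$. In \eqref{eq:kernel}, the range $y\le1$ gives $O(1)$. For $y\ge1$ we integrate by parts once, using
\[
\cos(\xi\cosh y)=\frac1{\xi\sinh y}\,\frac d{dy}\sin(\xi\cosh y).
\]
This gives $O((1+|t|)/\xi)$, because $\cos(2ty)/\sinh y$ and its derivative are $O((1+|t|)e^{-y/2})$.

Next we use the familiar device of integrating by parts with Bessel's operator $\cD=\vartheta^2+\xi^2$. It is symmetric with respect to $d\xi/\xi$, and $\cD B=\nu^2B$. Put $\kappa=k-1$ and $J=J_\kappa$. From $\vartheta^2J=(\kappa^2-\xi^2)J$ we get, for every smooth $V$,
\begin{align*}
\cD(JV)&=J\cdot(\kappa^2+\vartheta^2)V+2\,\vartheta J\cdot\vartheta V,\\
\cD(\vartheta J\cdot V)&=\vartheta J\cdot(\kappa^2+\vartheta^2)V+2(\kappa^2-\xi^2)J\cdot\vartheta V-2\xi^2JV .
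\end{align*}
So $\cD^2\phi$ is a fixed linear combination of products of $J$, $\vartheta J$ or $\xi^2J$ with some $\vartheta^jW$, $j\le4$. By \eqref{eq:J}, $\phi\ll\min(1,X^3)$ and $\cD^2\phi\ll\min(1,X^3)T^4$. Since $\nu^4\int B\phi\,d\xi/\xi=\int B\,\cD^2\phi\,d\xi/\xi$, the integral in the lemma is
\[
\ll\min(1,X^3)\Big(1+\frac{1+|\nu|}X\Big)\Big(1+\frac{|\nu|}T\Big)^{-4}.
\]
The product of the first two factors is $\ll\min(1,X^2)(1+|\nu|/T)$, both for $X\le1$ and for $X\ge1$.
\end{proof}

\section{Applying Petersson's formula}\label{sec:pet}

Let $P=(AQ)^{4-\eta}$. For $x\ge1$ and $y>0$ put
\[
F(x,y)=\frac{\Psi(y/Q)}{\log y}\,\widehat\Phi\Big(\frac{\log x}{\log y}\Big),
\]
understood to be $0$ where $\Psi(y/Q)=0$. This smooth function vanishes unless $x<P$ and $Q/A\le y\le AQ$, and it satisfies
\begin{equation}\label{eq:F}
(x\partial_x)^i(y\partial_y)^jF\ll_{i,j}1 .
\end{equation}
By Lemma~\ref{lem:new},
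\begin{equation}\label{eq:Sigma}
\Sigma=\sum_{L\le AQ}\ \sum_{a\mid L^\infty}\frac{\mu(L)}{La}\,\cS(L,a),
\end{equation}
where
\[
\cS(L,a)=\sum_{d\ge1}\omega_{L,a}(d)\sum_{p\nmid Ld}\frac{\log p}{\sqrt p}F(p,Ld)\Delta_d(a^2,p).
\]
We need cancellation in the sum over $d$ only when $La$ is small.

\begin{prop}\label{prop:S}
Assume GRH. If $L$ is square-free, $a\mid L^\infty$ and $La\le Q$, then
\[
\cS(L,a)\ll(La)^5Q^{1-\eta/4+\epsilon}.
\]
\end{prop}

\subsection{Proof of Proposition \ref{prop:main}}
As in \cite{ILS,BCL,CLM}, we bound the tail of \eqref{eq:Sigma} by applying GRH to each form. Lemma~\ref{lem:pnt} with $N=Ld$ and partial summation give
\[
\sum_{p\nmid Ld}\frac{\lambda_f(p)\log p}{\sqrt p}F(p,Ld)\ll Q^\epsilon
\]
for every newform $f$ of weight $k$ and level dividing $d$. Only $d\le AQ/L$ with $(a,d)=1$ contribute, so \eqref{eq:pos} and Deligne's bound yield $\cS(L,a)\ll\tau(a^2)Q^{1+\epsilon}/L$.

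Let $Y=Q^{\eta/22}$. By \eqref{eq:asum}, the terms of \eqref{eq:Sigma} with $La>Y$ contribute
\[
\ll\frac{Q^{1+\epsilon}}{\sqrt Y}\sum_{L\ge1}\frac1{L^{3/2}}\sum_{a\mid L^\infty}\frac{\tau(a^2)}{\sqrt a}\ll Q^{1-\eta/44+\epsilon}.
\]
By Proposition~\ref{prop:S}, the other terms contribute $\ll Y^5Q^{1-\eta/4+\epsilon}=Q^{1-\eta/44+\epsilon}$. \qed

\section{Switching levels and the proof of Proposition \ref{prop:S}}\label{sec:switch}

We deduce Proposition~\ref{prop:S} from the following estimate, in which the test function does not depend on $p$.

\begin{prop}\label{prop:K}
Assume GRH. Let $m,N\ge1$ and $x\ge2$, and let $W$ be a weight of scale $X$. Then
\[
\sum_{\substack{p\le x\\ p\nmid N}}\cK_N(m,p;J_{k-1}W)\log p\ll m^2\big(xN(1+X)\big)^\epsilon\min(1,X^2)\Big(x^{1/2}(1+X)+\frac{x^{3/4}}N\Big).
\]
\end{prop}

\subsection{Changing the coprimality condition}
The weight $\omega_{L,a}(d)$ lies in $[0,\zeta(2)]$ and depends only on $(d,L^2)$. By M\"obius inversion it equals $\sum_{r\mid(d,L^2)}b_r$, with coefficients $b_r\ll\tau(L^2)$ independent of $d$. Since $p\ne a^2$, there is no diagonal term in \eqref{eq:pet}. It therefore suffices to prove the bound of Proposition~\ref{prop:S}, for each $r\mid L^2$, for the sum
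\[
\cS_r=\sum_{c\ge1}\ \sum_{\substack{d\ge1\\ r\mid d}}\ \sum_{p\nmid Ld}\frac{\log p}{\sqrt p}F(p,Ld)\frac{S(a^2,p;cd)}{cd}J_{k-1}\Big(\frac{4\pi a\sqrt p}{cd}\Big).
\]
This sum converges absolutely by \eqref{eq:triv}. By the same bound, all triples $(c,d,p)$ with $p\mid Lcd$ together have absolute contribution
\[
\ll a^3\sum_{c,d\ge1}\frac1{(cd)^3}\sum_{p\mid Lcd}p\log p\ll a^3L^{3/2},
\]
because $\sum_{p\mid n}p\log p\le n\log n\ll n^{3/2}$. The remaining triples satisfy both $p\nmid Ld$ and $p\nmid cr$. With this error we may thus replace the condition $p\nmid Ld$ by $p\nmid cr$, which does not involve $d$.

\subsection{Proof of Proposition \ref{prop:S}}
For fixed $c$ and $p$, the modulus $cd$ now runs over all multiples of $cr$. Hence
\[
\cS_r=\sum_{c\ge1}\ \sum_{p\nmid cr}\cK_{cr}(a^2,p;J_{k-1}V_{c,p})\log p+O(a^3L^{3/2}),
\]
where
\[
V_{c,x}(\xi)=\frac1{\sqrt x}\,F\Big(x,\frac{4\pi La\sqrt x}{c\,\xi}\Big).
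\]
Put $W_{c,x}=-x^{3/2}\partial_xV_{c,x}$. By \eqref{eq:F}, this is a weight of scale $X=4\pi La\sqrt x/(cQ)$, uniformly in all parameters. Since $V_{c,x}=0$ for $x\ge P$, we have $V_{c,p}=\int_p^PW_{c,x}\,x^{-3/2}dx$ for $p\le P$. As $\cK_{cr}$ is linear in the test function,
\[
\cS_r=\sum_{c\ge1}\int_2^P\sum_{\substack{p\le x\\ p\nmid cr}}\cK_{cr}(a^2,p;J_{k-1}W_{c,x})\log p\ \frac{dx}{x^{3/2}}+O(a^3L^{3/2}).
\]

Let $C=4\pi La\sqrt P/Q$. Then $X\le C/c$ and $1\le C\ll LaQ^{1-\eta/2}\le Q^2$. Proposition~\ref{prop:K} gives
\begin{align*}
\cS_r&\ll a^4Q^\epsilon\sum_{c\ge1}c^\epsilon\min\Big(1,\frac{C^2}{c^2}\Big)\Big(1+\frac{C+P^{1/4}}c\Big)+a^3L^{3/2}\\
&\ll a^4Q^\epsilon\big(C+P^{1/4}\big)+a^3L^{3/2}\ll(La)^5Q^{1-\eta/4+\epsilon},
\end{align*}
as required. \qed

\section{Proof of Proposition \ref{prop:K}}\label{sec:kloos}

Let $\phi=J_{k-1}W$ and $T=\sqrt{1+X}$. The relation \eqref{eq:hecke} holds on the whole spectrum, so \eqref{eq:kuz} gives
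\begin{equation}\label{eq:spectral}
\sum_{\substack{p\le x\\ p\nmid N}}\cK_N(m,p;\phi)\log p=\int_{(N)}\overline{\rho_u(m)}\rho_u(1)\widetilde\phi(u)\sum_{\substack{p\le x\\ p\nmid N}}\lambda_u(p)\log p\ du .
\end{equation}
By Lemmas \ref{lem:pnt} and \ref{lem:eis}(a), the inner sum is $M_u+O\big(x^{1/2}(xN(1+|\nu_u|))^\epsilon\big)$. Here
\[
M_u=\frac{x^{1+it}}{1+it}+\frac{x^{1-it}}{1-it}\quad\text{if }u=(v,\chi_0,t),
\]
and $M_u=0$ for every other $u$.

\subsection{The error term}
By \eqref{eq:mean} and the Cauchy--Schwarz inequality, the integral of $|\rho_u(m)\rho_u(1)|$ over $|\nu_u|\le2^jT$ is $O(m4^jT^2)$ for each $j\ge0$. By Lemma~\ref{lem:transform}, the error term therefore contributes to \eqref{eq:spectral}
\begin{align*}
&\ll x^{1/2}(xN)^\epsilon\min(1,X^2)\sum_{j\ge0}\frac{m4^jT^2(2^jT)^\epsilon}{8^j}\\
&\ll m\,(xNT)^\epsilon\min(1,X^2)\,x^{1/2}(1+X).
\end{align*}

\subsection{The principal character}
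The terms $M_u$ contribute
\[
\frac1\pi\sum_\pm\int_{-\infty}^\infty G(t)H(t)\frac{x^{1\pm it}}{1\pm it}\,dt,\qquad H(t)=\int_0^\infty\cB_t(\xi)\phi(\xi)\frac{d\xi}\xi,
\]
with $G$ as in Lemma~\ref{lem:eis}(b). The integrands are holomorphic in $|\Imp t|<\frac14$. By Lemmas \ref{lem:eis}(b) and \ref{lem:transform} they decay uniformly in closed substrips, so we may move the integral with sign $\pm$ to the line $\Imp t=\pm(\frac14-\epsilon)$. There $|x^{1\pm it}|=x^{3/4+\epsilon}$, and the same two lemmas bound the contribution by
\[
\frac{m^2x^{3/4+\epsilon}}{N^{1-\epsilon}}\min(1,X^2)\int_0^\infty\Big(1+\frac tT\Big)^{-3}\frac{dt}{(1+t)^{1-\epsilon}}\ll m^2(xNT)^\epsilon\min(1,X^2)\frac{x^{3/4}}N .
\]
Adding the two contributions proves Proposition~\ref{prop:K}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
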